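\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\title{The non-generating complex of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20D30; Secondary: 05E45, 20E22, 55P15}
\keywords{non-generating graph; intersection graph; subgroup lattice; coset poset; twisted wreath product}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{conj*}{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={(\roman*)},font=\upshape}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb{F}}
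\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\widetilde{\mathrm{H}}}

\begin{document}

\begin{abstract}
The \emph{non-generating complex} of a finite group $G$ has as its faces the sets of non-identity elements that fail to generate $G$. It is homotopy equivalent to the poset of proper nontrivial subgroups of $G$. Shareshian conjectured in 2003 that this poset, and more generally every open interval in the subgroup lattice of a finite group, has the homotopy type of a wedge of spheres. We disprove both statements. For every finite connected simplicial complex $X$, we construct a $2$-generated finite group whose non-generating complex has the ninth suspension of $X$ as a wedge summand. We also construct an interval that is homotopy equivalent to the wedge of the suspension of $X$ with spheres of arbitrarily high dimension. In particular, all finite abelian groups occur in the homology of subgroup lattices, and we show that the same is true of coset posets.
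\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two non-identity elements of a group $G$ are adjacent in its \emph{non-generating graph} when they generate a proper subgroup. This graph belongs to Cameron's hierarchy of graphs defined on groups \cite{cameron}. It is closely tied to the \emph{intersection graph} of $G$, in which two proper nontrivial subgroups are adjacent when they meet nontrivially. Freedman \cite{freedman} proved that the non-generating graph of a non-abelian finite simple group is connected with diameter at most $5$, even after the edges between commuting elements are deleted. Lucchini and Nemmi \cite{lucchininemmi} studied the connectedness of the non-generating graph of an arbitrary finite group.

These results concern the lowest-dimensional part of a larger object. The \emph{non-generating complex} $\cN(G)$ of a finite group $G$ is the simplicial complex whose faces are the non-empty subsets of $G \setminus \{1\}$ that do not generate $G$. If $G$ is not cyclic, then its $1$-skeleton is the non-generating graph. For a proper subgroup $H$ of $G$, let $\Delta(H,G)$ be the order complex of the poset of subgroups lying strictly between $H$ and $G$. Then $\cN(G)$ is homotopy equivalent to $\Delta(1,G)$, and so is the corresponding complex built on the intersection graph (see Lemma~\ref{lem:complexes}). The reduced Euler characteristics of the complexes $\Delta(H,G)$ are the coefficients in Hall's formula \cite{hall} for the number of generating tuples of $G$.

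It is therefore natural to ask which homotopy types occur. Kratzer and Th\'evenaz \cite{kt} proved that if $G$ is soluble, then $\Delta(1,G)$ is contractible or a wedge of spheres of a single dimension. Shareshian \cite{shellable} showed that $\Delta(1,G)$ is shellable precisely when $G$ is soluble, and later proposed that a weaker property holds in general.

\begin{conj*}[Shareshian \cite{shareshian}]
For every finite group $G$ and every proper subgroup $H$ of $G$, the complex $\Delta(H,G)$ has the homotopy type of a wedge of spheres.
\end{conj*}

Every finite simplicial complex is homeomorphic to the order complex of the proper part of a finite lattice. The conjecture would therefore imply a negative answer to the question of P\'alfy and Pudl\'ak \cite{pp} of whether every finite lattice is an interval in the subgroup lattice of a finite group. Shareshian proved in \cite{shareshian} that in a minimal counterexample, either $G$ is almost simple, or $G$ has a unique minimal normal subgroup, which is non-abelian and complemented by $H$.

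In this paper, we show that the conjecture is false, even when $H = 1$, and that after suspension every finite complex occurs. We call $Y$ a \emph{wedge summand} of $Z$ if $Z \simeq Y \vee Y'$ for some complex $Y'$, and we write $\Sigma$ for suspension. Our main theorem also covers the \emph{coset poset} $\cC(G)$, which consists of the cosets of the proper subgroups of $G$, ordered by inclusion. Brown \cite{brown} showed that $\cC(G)$ is homotopy equivalent to a wedge of spheres when $G$ is soluble, and Shareshian and Woodroofe \cite{sw} showed that it is never contractible.

\begin{thm}
\label{thm:main}
Let $X$ be a finite connected simplicial complex. Then there is a finite group $G$ with the following properties.
\begin{enumerate}
\item \label{main1} $\Sigma^9 X$ is a wedge summand of $\cN(G)$, and hence of $\Delta(1,G)$.
\item \label{main2} $\rH_j(X)$ is a direct summand of $\rH_{j+10}(\cC(G))$ for each $j$.
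\item \label{main3} $G$ is $2$-generated and has chief length $7$, and each of its non-abelian composition factors is isomorphic to $A_5$.
\end{enumerate}
\end{thm}

For intervals, a single suspension suffices, and we can determine the whole homotopy type.

\begin{thm}
\label{thm:interval}
Let $X$ be a non-empty finite simplicial complex, $T$ a non-abelian finite simple group, and $n$ a positive integer. Then there exist a finite group $G$, all of whose non-abelian composition factors are isomorphic to $T$, and a subgroup $H$ of $G$, such that
\[\Delta(H,G) \simeq \Sigma X \vee S^{d_1} \vee \cdots \vee S^{d_s}\]
for some integers $d_1,\ldots,d_s \ge n$.
\end{thm}

A wedge of spheres has torsion-free homology, whereas every finitely generated abelian group is the first homology group of a finite connected complex. Thus we obtain the following.

\begin{cor}
\label{cor:torsion}
Let $J$ be a finitely generated abelian group.
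\begin{enumerate}
\item $J \cong \rH_2(\Delta(H,G))$ for some finite group $G$ and subgroup $H$.
\item $J$ is a direct summand of both $\rH_{10}(\Delta(1,G))$ and $\rH_{11}(\cC(G))$ for some finite group $G$.
\end{enumerate}
In particular, Shareshian's conjecture is false, and it remains false when restricted to $H = 1$.
\end{cor}

\begin{rem}
If $G$ has a proper nontrivial normal subgroup, then $\Delta(1,G)$ is homotopy equivalent to a suspension, by Theorem~\ref{thm:complement} below. Some suspension is therefore unavoidable in Theorem~\ref{thm:main}\ref{main1} for non-simple groups, although we do not claim that $9$ is optimal. Note also that the conjecture holds for soluble groups, by Shareshian's reduction. Theorem~\ref{thm:interval} shows that it fails as soon as any one non-abelian composition factor is allowed.
\end{rem}

\begin{rem}
Our groups are of the second type in Shareshian's reduction, and we do not know whether the conjecture holds for almost simple groups $G$. Our intervals are connected, so they do not affect the weaker conjecture of Shareshian on disconnected intervals that is studied by Aschbacher in \cite{aschbacher}. Nor do they settle the question of P\'alfy and Pudl\'ak.
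\end{rem}

We know of no earlier counterexample to the conjecture. Torsion was found by Shareshian \cite{quillensym} in the homology of certain posets of $p$-subgroups of symmetric groups, but these posets are not given as intervals. Our starting point is the description of intervals in twisted wreath products in terms of extensions of a homomorphism, which is due to Baddeley and Lucchini \cite{bl} and B\"orner \cite{borner} (see also \cite{aschbacher}). We show that, for any permutation group satisfying a mild condition, a poset of its \emph{intransitive} subgroups splits off such an interval after one suspension. We then realise an arbitrary complex as a poset of this kind. The linear algebra in this second step is a variant of the secret sharing scheme of Ito, Saito and Nishizeki \cite{isn}. The classification of finite simple groups enters only through a result cited for the $2$-generation of $G$ in Theorem~\ref{thm:main}\ref{main3}.

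In \S\ref{sec:prelims}, we collect the required facts about posets and twisted wreath products. We relate intervals to intransitive subgroups in \S\ref{sec:intrans}. In \S\ref{sec:perm}, we build a permutation group from a simplicial complex and prove Theorem~\ref{thm:interval}. Finally, \S\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelims}

All groups, posets and complexes are finite, and homology has integer coefficients.

\subsection{Posets and complexes}

We identify a poset with its order complex, and a simplicial complex with its poset of faces, which are taken to be non-empty. Suspensions are unreduced, $*$ denotes the join, and $S^{-1} = \varnothing$. Thus $S^j * Y \simeq \Sigma^{j+1}Y$ for $j \ge -1$.

We use two facts from \cite[\S1]{quillen}. First, order-preserving maps $f,g \colon \cP \to \cQ$ are homotopic if $f(x) \le g(x)$ for all $x$. In particular, if each element of $\cP$ has a least element of a subposet $\cP'$ above it (or each has a greatest element of $\cP'$ below it), then the resulting map $\cP \to \cP'$ is a homotopy inverse of the inclusion. Second, \emph{Quillen's fibre lemma} states that an order-preserving map $f \colon \cP \to \cQ$ is a homotopy equivalence if $f^{-1}(\cQ_{\le q})$ is contractible for each $q \in \cQ$. The same holds with $\cQ_{\ge q}$ in place of $\cQ_{\le q}$.

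The next result is the homotopy complementation formula of Bj\"orner and Walker \cite{bw}, applied to a normal subgroup as in \cite{kt}. The formula applies because the complements of a normal subgroup all have the same order, and so form an antichain.

\begin{thm}
\label{thm:complement}
Let $N$ be a proper nontrivial normal subgroup of $G$. Then
\[\Delta(1,G) \simeq \bigvee_H \Sigma\big(\Delta(1,H) * \Delta(H,G)\big),\]
where $H$ runs over the complements of $N$ in $G$, and an empty wedge is a point.
\end{thm}

We state the following theorem of Bj\"orner, Wachs and Welker for the dual order.

\begin{thm}[{\cite[Theorem 2.5]{bww}}]
\label{thm:fibre}
Let $f \colon \cP \to \cQ$ be order-preserving. Suppose that for each $q \in \cQ$, the poset $f^{-1}(\cQ_{\ge q})$ is non-empty, and the inclusion of $f^{-1}(\cQ_{>q})$ in it is null-homotopic. Then $\cP$ is homotopy equivalent to a space obtained from $\cQ$ by attaching $f^{-1}(\cQ_{\ge q}) * \cQ_{<q}$ at a single point, for each $q \in \cQ$.
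\end{thm}

\begin{lem}
\label{lem:summand}
Let $Y$ and $Z$ be non-empty complexes.
\begin{enumerate}
\item \label{summand1} If $Y$ is a retract of $Z$, then $\Sigma Y$ is a wedge summand of $\Sigma Z$.
\item \label{summand2} If $Y$ and $Z$ are wedge summands of $Y'$ and $Z'$, respectively, then $\Sigma(Y * Z)$ is a wedge summand of $\Sigma(Y' * Z')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Consider the cofibre sequence $Y \to Z \to Z/Y \to \Sigma Y \to \Sigma Z$. The last map has a left inverse, and the composite of the last two maps is null-homotopic. Hence $Z/Y \to \Sigma Y$ is null-homotopic, and its mapping cone $\Sigma Z$ is homotopy equivalent to $\Sigma Y \vee \Sigma(Z/Y)$.

(ii) This holds since $Y * Z \simeq \Sigma(Y \wedge Z)$, and smash products distribute over wedges.
\end{proof}

The \emph{intersection complex} of $G$ has as its faces the non-empty sets of proper subgroups with nontrivial intersection. The following observation is standard.

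\begin{lem}
\label{lem:complexes}
Let $G$ be a nontrivial group. Then both $\cN(G)$ and the intersection complex of $G$ are homotopy equivalent to $\Delta(1,G)$.
\end{lem}

\begin{proof}
Map each face of $\cN(G)$ to the subgroup that it generates. The faces mapping into a given proper nontrivial subgroup $H$ form the simplex on $H \setminus \{1\}$, and so Quillen's fibre lemma applies. Similarly, map each face of the intersection complex to the intersection of its members. This map reverses order, and the faces whose image contains $H$ again form a simplex.
\end{proof}

Our next lemma exhibits a sphere in an interval without requiring knowledge of the whole interval.

\begin{lem}
\label{lem:sphere}
Let $Y, Z_1,\ldots,Z_t$ be subgroups of $H$, with $t \ge 3$. For $J \subseteq \{1,\ldots,t\}$, let $Y_J := \langle Y, Z_j \mid j \in J\rangle$. Suppose that $Y_J = H$ if and only if $|J| = t$, and that $Y_{\{1,\ldots,j-1\}}$ is maximal in $Y_{\{1,\ldots,j\}}$ for $1 \le j \le t$. Then $\cP := \{Y_J \mid 0 < |J| < t\}$ is a sphere of dimension $t-2$, this sphere is a wedge summand of $\Delta(Y,H)$, and the inclusion $\cP \to \Delta(Y,H)$ is split injective on homology.
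\end{lem}

\begin{proof}
If $Y_J \le Y_{J'}$ and $j \in J \setminus J'$, then $H$ is generated by $Y$ and the $Z_i$ with $i \ne j$, a contradiction. Thus $J \mapsto Y_J$ is an order embedding, and $\cP$ is the barycentric subdivision of the boundary of a $(t-1)$-simplex. The subgroups $Y_{\{1,\ldots,j\}}$ with $1 \le j < t$ form a simplex $\sigma$ of $\cP$ that is maximal in $\Delta(Y,H)$. Let $\Delta'$ be obtained from $\Delta(Y,H)$ by deleting the interior of $\sigma$. The boundary of $\sigma$ is null-homotopic in the disc $\cP \cap \Delta'$, and so $\Delta(Y,H) \simeq \Delta' \vee S^{t-2}$. Finally, the quotient map $\Delta(Y,H) \to \Delta(Y,H)/\Delta'$ restricts to a homotopy equivalence on $\cP$.
\end{proof}

\subsection{Twisted wreath products}
\label{subsec:twisted}

Let $T$ be a non-abelian simple group, identified with its group of inner automorphisms. Let $A \le H$, and let $\varphi \colon A \to \Aut(T)$ be a homomorphism whose image contains $T$. An \emph{extension} is a pair $(B,\psi)$, where $A \le B \le H$ and $\psi \colon B \to \Aut(T)$ is a homomorphism that restricts to $\varphi$. We write $(B,\psi) \le (B',\psi')$ if $B \le B'$ and $\psi'$ restricts to $\psi$. For each extension, let
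\[N(B,\psi) := \{f \colon H \to T \mid f(xb) = f(x)^{\psi(b)} \text{ for all } x \in H,\ b \in B\}.\]
Under pointwise multiplication, this is a group isomorphic to $T^{|H:B|}$, and $H$ acts on it by $f^h(x) := f(hx)$. The \emph{twisted wreath product} defined by $(H,A,\varphi)$ is $G := N \rtimes H$, where $N := N(A,\varphi)$.

The following lemma is well known \cite{bl,borner,aschbacher}; we include its short proof.

\begin{lem}
\label{lem:twisted}
The map $(B,\psi) \mapsto N(B,\psi)H$ is an anti-isomorphism from the poset of extensions with $B > A$ to the poset of subgroups lying strictly between $H$ and $G$.
\end{lem}

\begin{proof}
The subgroups of $G$ containing $H$ are the groups $UH$, with $U$ an $H$-invariant subgroup of $N$. Let $U \ne 1$ be such a subgroup, and let $\epsilon_x \colon U \to T$ be evaluation at $x \in H$. Since $\epsilon_x(f) = \epsilon_1(f^x)$, these maps all have the same nontrivial image. This image is invariant under $\varphi(A) \ge T$, and so equals $T$.

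Let $B$ be the stabiliser in $H$ of $\ker \epsilon_1$. Then $\ker \epsilon_x = \ker \epsilon_y$ if and only if $xB = yB$. For each $b \in B$, there is a unique $\psi(b) \in \Aut(T)$ with $f(b) = f(1)^{\psi(b)}$ for all $f \in U$. Replacing $f$ by $f^x$ gives $f(xb) = f(x)^{\psi(b)}$. It follows that $(B,\psi)$ is an extension and that $U \le N(B,\psi)$. As $x$ runs over a left transversal for $B$ in $H$, the epimorphisms $\epsilon_x$ have distinct kernels, and so their product maps $U$ onto $T^{|H:B|}$. Hence $U = N(B,\psi)$.

Applied to $U = N(B',\psi')$, this construction returns $(B',\psi')$. It also shows that $N(B',\psi') \le N(B,\psi)$ if and only if $(B,\psi) \le (B',\psi')$. The result follows.
\end{proof}

\section{Intervals and intransitive subgroups}
\label{sec:intrans}

Throughout this section, $T$ is a non-abelian simple group, $C$ is a group acting on a set $\Omega$, and $K$ is a proper subgroup of $C$. For $D \le C$, let $k(D)$ be the number of orbits of $D$ on $\Omega$, and let
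\[\cI := \{D \mid K < D \le C,\ k(D) \ge 2\}.\]

Let $H$ be any group such that $T \wr_\Omega C \le H \le \Aut(T) \wr_\Omega C$. We write its elements as $gc$, with $g \in \Aut(T)^\Omega$ and $c \in C$. For a non-empty subset $\beta$ of $\Omega$ and a subgroup $D$ of its setwise stabiliser $C_\beta$, define
\[H(\beta,D) := \{gc \in H \mid c \in D \text{ and } g \text{ is constant on } \beta\}.\]
This is a subgroup of $H$, and the map $\psi_\beta$ sending $gc$ to the value of $g$ on $\beta$ is a homomorphism from it to $\Aut(T)$. Set $A := H(\Omega,K)$ and $\varphi := \psi_\Omega$, and let $G = N \rtimes H$ be the twisted wreath product defined by $(H,A,\varphi)$.

\begin{thm}
\label{thm:intrans}
Suppose that $\cI \ne \varnothing$, and that $k(D) < k(K)$ whenever $K < D \le C$.
\begin{enumerate}
\item \label{intrans1} If $Y$ is a retract of $\cI$, then $\Sigma Y$ is a wedge summand of $\Delta(H,G)$.
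\item \label{intrans2} If also $k(D') < k(D)$ whenever $D < D'$ in $\cI$, then
\[\Delta(H,G) \simeq \Sigma\cI \vee S^{k(K)-2} \vee \bigvee_{D \in \cI} \Sigma^{k(D)} \cI_{<D}.\]
\end{enumerate}
\end{thm}

Part \ref{intrans2} is modelled on the formula of Ziegler and \v{Z}ivaljevi\'c \cite{zz} for the link of a subspace arrangement. The relevant arrangement here consists of fixed spaces in the real permutation module, though we will not need this interpretation.

For $t \in T$ and $\varnothing \ne \beta \subseteq \Omega$, let $t_\beta \in T^\Omega$ take the value $t$ on $\beta$ and $1$ elsewhere, and let $T_\beta := \{t_\beta \mid t \in T\}$. Call the extensions $(H(\beta,D),\psi_\beta)$ with $K \le D \le C_\beta$ \emph{standard}.

\begin{lem}
\label{lem:standard}
Each extension has a least standard extension above it. Moreover, $(H(\beta,D),\psi_\beta) \le (H(\beta',D'),\psi_{\beta'})$ if and only if $\beta' \subseteq \beta$ and $D \le D'$.
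\end{lem}

\begin{proof}
Let $(B,\psi)$ be an extension, and let $D \ge K$ be the image of $B$ in $C$. The group $B_0 := B \cap T^\Omega$ contains $T_\Omega$. By Scott's lemma \cite[p.~328]{scott}, a subdirect subgroup of $T^\Omega$ is a direct product of full diagonal subgroups, supported on the parts of a partition of $\Omega$. As $T_\Omega \le B_0$, each of these diagonal subgroups has the form $T_\gamma$.

The group $\psi(B_0)$ is a direct power of $T$ and contains $T$ as a normal subgroup with trivial centraliser, so it equals $T$. Thus $\psi$ is trivial on all factors $T_\gamma$ of $B_0$ except one, say $T_\beta$, and $\psi(t_\beta) = \psi(t_\Omega) = t$ for all $t \in T$. Since $B$ normalises $B_0$ and $\ker\psi$, it normalises $T_\beta$. Hence if $b = gc \in B$, then $c$ stabilises $\beta$ and $g$ is constant on $\beta$, with value $s$, say. Applying $\psi$ to the equation $(t_\beta)^b = (t^s)_\beta$ gives $t^{\psi(b)} = t^s$ for all $t \in T$, and so $\psi(b) = s$. Therefore, $(B,\psi) \le (H(\beta,D),\psi_\beta)$.

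Now suppose that $(B,\psi) \le (H(\beta',D'),\psi_{\beta'})$. Then $D \le D'$. Additionally, $t_\beta$ takes the value $\psi(t_\beta) = t$ on $\beta'$ for each $t \in T$, and so $\beta' \subseteq \beta$. The same argument applies when $(B,\psi) = (H(\beta,D),\psi_\beta)$. Conversely, it is clear that $\beta' \subseteq \beta$ and $D \le D'$ imply $(H(\beta,D),\psi_\beta) \le (H(\beta',D'),\psi_{\beta'})$. Both assertions follow.
\end{proof}

Writing $\gamma := \Omega \setminus \beta$, we may therefore identify the standard extensions other than $(A,\varphi)$ with the elements of
\[\cQ := \{(\gamma,D) \mid K \le D \le C, \text{ and } \gamma \subsetneq \Omega \text{ is } D\text{-invariant}\} \setminus \{(\varnothing,K)\},\]
ordered by inclusion in both coordinates. Lemmas~\ref{lem:twisted} and~\ref{lem:standard} yield
\begin{equation}
\label{eq:Q}
\Delta(H,G) \simeq \cQ.
\end{equation}

For $K \le D \le C$, let $\cB(D)$ be the poset of non-empty proper $D$-invariant subsets of $\Omega$. This is a sphere of dimension $k(D)-2$. Let
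\[\cR := \{(\gamma,D) \in \cQ \mid \gamma \ne \varnothing,\ D > K\}.\]

\begin{lem}
\label{lem:null}
Let $D \in \cI \cup \{K\}$, and suppose that $k(D) \ge 2$ and that $k(D') < k(D)$ for all $D' \in \cI$ with $D' > D$. Then the map $(\gamma,D') \mapsto \gamma$ from $\{(\gamma,D') \in \cR \mid D' > D\}$ to $\cB(D)$ is null-homotopic.
\end{lem}

\begin{proof}
Consider a chain in the domain, with least element $(\gamma,D')$. Each subset in the image of this chain is $D'$-invariant, and so the image has at most $k(D')-1 < k(D)-1$ elements. Thus the map misses the interior of each maximal simplex of the sphere $\cB(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intrans}]
Let $\cQ_1$ and $\cQ_2$ consist of the elements $(\gamma,D) \in \cQ$ with $\gamma \ne \varnothing$ and with $D > K$, respectively. Both are closed upwards, so each chain of $\cQ$ lies in one of them, and their intersection is $\cR$. The poset $\cQ_2$ is contractible, via $(\gamma,D) \ge (\varnothing,D) \le (\varnothing,C)$. Since $(\gamma,D) \ge (\gamma,K)$, the projection $\cQ_1 \to \cB(K)$ is a homotopy equivalence. Hence $\cQ$ is homotopy equivalent to the mapping cone of the projection $\cR \to \cB(K)$. This projection is null-homotopic by Lemma~\ref{lem:null}, and so \eqref{eq:Q} gives
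\begin{equation}
\label{eq:R}
\Delta(H,G) \simeq S^{k(K)-2} \vee \Sigma\cR.
\end{equation}
Let $\pi \colon \cR \to \cI$ be the projection $(\gamma,D) \mapsto D$.

\medskip

\noindent (i) Fix $\omega \in \Omega$. The map $D \mapsto (\omega^D,D)$ is an order-preserving section of $\pi$. Thus $\cI$, and hence $Y$, is a retract of $\cR$. The result follows from \eqref{eq:R} and Lemma~\ref{lem:summand}\ref{summand1}.

\medskip

\noindent (ii) Let $D \in \cI$. Since $(\gamma,D') \ge (\gamma,D)$ for each $(\gamma,D') \in \pi^{-1}(\cI_{\ge D})$, the projection $\pi^{-1}(\cI_{\ge D}) \to \cB(D)$ is a homotopy equivalence. By Lemma~\ref{lem:null}, the inclusion of $\pi^{-1}(\cI_{>D})$ in $\pi^{-1}(\cI_{\ge D})$ is therefore null-homotopic. Theorem~\ref{thm:fibre} now gives
\[\Sigma\cR \simeq \Sigma\cI \vee \bigvee_{D \in \cI} \Sigma\big(S^{k(D)-2} * \cI_{<D}\big),\]
and we substitute this into \eqref{eq:R}.
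\end{proof}

\section{Permutation groups from simplicial complexes}
\label{sec:perm}

We now show that the poset $\cI$ is essentially arbitrary, and deduce Theorem~\ref{thm:interval}.

\subsection{The construction}
\label{subsec:construction}

Let $X$ be a simplicial complex with vertex set $\Z/m\Z$, where $m \ge 3$, and assume that the whole vertex set is not a face. Let $\ell$ be the number of faces of $X$. For a non-empty set $\sigma$ of vertices, let $\ell(\sigma)$ be the number of faces containing $\sigma$, so that $\ell(\sigma) > 0$ if and only if $\sigma \in X$. Let $P$ be a group of translations of $\Z/m\Z$ preserving $X$. We assume that either $P = 1$, or $m$ is prime and $P$ has order $m$. The second case will be used only in \S\ref{sec:main}.

Choose a prime $r > 3^{2^{m+1}}$. If $P \ne 1$, then we use Dirichlet's theorem to ensure also that $r$ is a primitive root modulo $m$. Let $F$ be the field generated over $\F_3$ by a group $R$ of roots of unity of order $r$. Set
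\[V := F^m, \qquad K := R^m, \qquad C := V \rtimes (K \rtimes P),\]
where coordinates are indexed by $\Z/m\Z$, the group $K$ acts on $V$ by coordinatewise multiplication, and $P$ permutes the coordinates. For $\sigma \subseteq \Z/m\Z$, let $V_\sigma$ be the group of vectors that vanish outside $\sigma$. The $V_{\{i\}}$ are irreducible $\F_3K$-modules with distinct kernels, and so the $V_\sigma$ are the only $K$-invariant subgroups of $V$.

The set $R$ spans $F$ over $\F_3$, and $|F| > r$. We may therefore choose $2^{m+1}$ linearly independent elements $a_\rho, b_\rho \in R$, indexed by the subsets $\rho$ of $\Z/m\Z$. For each face $\tau \in X$, define $x_\tau, y_\tau \in R^m \subseteq V$ by
\[(x_\tau)_i := a_{\tau-i}, \qquad (y_\tau)_i := \begin{cases} a_{\tau-i}, & \text{if } i \in \tau,\\ b_{\tau-i}, & \text{if } i \notin \tau,\end{cases}\]
where $\tau - i$ is the translate of $\tau$ by $-i$. Translating the coordinates of $x_\tau$ or $y_\tau$ has the effect of translating $\tau$. Hence $\cS := \{x_\tau,y_\tau \mid \tau \in X\}$ is $P$-invariant. Equip $V$ with the non-degenerate $\F_3$-bilinear form $(x,v) := \sum_i \mathrm{Tr}_{F/\F_3}(x_iv_i)$, and let $L := \cS^\perp$.

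\begin{lem}
\label{lem:linear}
We have $|V:L| = 3^{2\ell}$, and $|V:L+V_\sigma| = 3^{\ell(\sigma)}$ for each non-empty $\sigma \subseteq \Z/m\Z$.
\end{lem}

\begin{proof}
Let $z := \sum_{\tau \in X}(\lambda_\tau x_\tau + \mu_\tau y_\tau)$, with coefficients in $\F_3$. For a fixed $i$, the sets $\tau - i$ are distinct. Therefore, $z_i = 0$ if and only if $\lambda_\tau + \mu_\tau = 0$ for all faces $\tau$ containing $i$, and $\lambda_\tau = \mu_\tau = 0$ for all other faces $\tau$. Each face omits some vertex, and so the $2\ell$ vectors $x_\tau$ and $y_\tau$ are linearly independent. This gives the first equality.

The space $(L+V_\sigma)^\perp$ consists of the vectors $z$ as above with $z_i = 0$ for all $i \in \sigma$. When $\sigma \ne \varnothing$, it therefore has basis $\{x_\tau - y_\tau \mid \sigma \subseteq \tau \in X\}$, which gives the second equality.
\end{proof}

We will let $C$ act on the cosets of $LP$. For use in \S\ref{sec:main}, we realise this action on an orbit of vectors. Let $\zeta \in \F_4$ have order $3$, and let $M$ be the $\F_4$-space with basis $\{e_x \mid x \in R^m\}$. The formulas
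\[e_x \cdot v := \zeta^{(x,v)}e_x, \qquad e_x \cdot u := e_{xu^{-1}}, \qquad e_x \cdot p := e_{x^p} \qquad (v \in V,\ u \in K,\ p \in P)\]
make $M$ a $C$-module. Let $w := \sum_{x \in \cS} e_x$, and let $\Omega \subseteq M$ be the $C$-orbit of $w$.

\begin{lem}
\label{lem:module}
The $\F_2C$-module $M$ is irreducible, and the stabiliser of $w$ in $C$ is $LP$.
\end{lem}

\begin{proof}
The spaces $\F_4e_x$ are irreducible $\F_2V$-modules, and $\F_4e_x \cong \F_4e_y$ only if $y = \pm x$. As $-1 \notin R$, they are pairwise non-isomorphic. Since $K$ permutes them transitively, $M$ is irreducible.

An element $vg$, with $v \in V$ and $g \in KP$, fixes $w$ if and only if $v \in L$ and $g$ stabilises $\{e_x \mid x \in \cS\}$. Each element of $P$ stabilises this set. If $u \in K$ does so, then multiplication by $u_i$ preserves the set of $i$-th coordinates of the elements of $\cS$. This non-empty subset of $R$ is linearly independent, whereas the elements of $R$ sum to zero. It is therefore a proper subset of $R$, and so $u_i = 1$, since $|R|$ is prime.
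\end{proof}

We now adopt the notation $k(D)$ and $\cI$ from \S\ref{sec:intrans} for the action of $C$ on $\Omega$.

\begin{prop}
\label{prop:perm}
The following statements hold.
\begin{enumerate}
\item \label{perm1} $k(K) = 3^{2\ell}$, and $k(V_\sigma K) = 3^{\ell(\sigma)}$ for each non-empty $\sigma \subseteq \Z/m\Z$.
\item \label{perm2} If $P = 1$, then $\cI = \{V_\sigma K \mid \sigma \in X\}$, which is isomorphic to the face poset of $X$. Otherwise, $\cI$ is the disjoint union of this poset and the isolated point $KP$.
\item \label{perm3} $k(D) < k(K)$ whenever $K < D \le C$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{lem:module}, $VK$ is transitive on $\Omega$ with point stabiliser $L$. The orbits of $V_\sigma K$ on $\Omega$ therefore correspond to the orbits of $L$ on the left cosets of $V_\sigma K$ in $VK$. These cosets form a copy of $V/V_\sigma$, on which $L$ acts by translation. Thus $k(V_\sigma K) = |V:L+V_\sigma|$, and Lemma~\ref{lem:linear} applies.

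\medskip

\noindent (ii) Let $K \le D \le C$. Then $D \cap VK = V_\sigma K$ for some $\sigma$. Suppose that $D \not\le VK$, so that $P \ne 1$ and $DVK = C$. Then $V_\sigma = D \cap V$ is normal in $C$, and so $V_\sigma$ is either $V$ or trivial. In the first case, $D = C$. In the second, $D \le N_C(K) = KP$, and so $D = KP$. The group $KP$ is intransitive, as $L \ne V$, and it is incomparable with each $V_\sigma K$ with $\sigma \ne \varnothing$. The result now follows from (i).

\medskip

\noindent (iii) By (i) and the above description of $D$, it remains to consider $D = KP$ with $P \ne 1$. If $k(KP) = k(K)$, then $P$ stabilises each orbit of $K$, and hence each orbit of $V_{\{0\}}K$. These latter orbits are then invariant under $\langle V_{\{0\}}K, P\rangle = C$. However, $V_{\{0\}}K$ is intransitive since $\{0\} \in X$, a contradiction.
\end{proof}

\subsection{The homotopy types of intervals}

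\begin{proof}[Proof of Theorem~\ref{thm:interval}]
We may assume that $n \ge 2$. If $X$ is a simplex, then we replace it by a path with two edges. Next, we replace each vertex by $n$ copies, and declare a non-empty set of copies to be a face if it projects onto a face. By Quillen's fibre lemma, this does not change the homotopy type. Thus we may assume that $X$ is as in \S\ref{subsec:construction}, and that each of its maximal faces has at least $n$ vertices.

Take $P = 1$ and $H := T \wr_\Omega C$, and define $G$ as in \S\ref{sec:intrans}. As $C$ is soluble, each non-abelian composition factor of $G$ is isomorphic to $T$. If $\sigma \subsetneq \sigma'$ are faces, then $\ell(\sigma') < \ell(\sigma)$. Hence Proposition~\ref{prop:perm} shows that the hypotheses of Theorem~\ref{thm:intrans}\ref{intrans2} hold, and that $\cI \cong X$. For $D = V_\sigma K$, the poset $\cI_{<D}$ is the boundary of $\sigma$, which is a sphere of dimension $|\sigma|-2$. Therefore,
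\[\Delta(H,G) \simeq \Sigma X \vee S^{3^{2\ell}-2} \vee \bigvee_{\sigma \in X} S^{3^{\ell(\sigma)}+|\sigma|-2}.\]
Finally, $\ell \ge n$, and $\ell(\sigma) \ge \max\{1,\,n+1-|\sigma|\}$ for each face $\sigma$. Since $3^j \ge j+2$ for $j \ge 1$, each of the above spheres has dimension at least $n$.
\end{proof}

\section{The non-generating complex and the coset poset}
\label{sec:main}

By Theorem~\ref{thm:complement}, the interval $\Delta(H,G)$ contributes nothing to $\Delta(1,G)$ if $\Delta(1,H)$ is contractible. We therefore need to choose $H$ so that $\Delta(1,H)$ has a sphere as a wedge summand. We achieve this by adjoining suitable outer automorphisms to $A_5^\Omega$, and we use the group $P$ to keep the dimension of the sphere bounded.

\subsection{The non-generating complex}
\label{subsec:lattice}

Let $X$ be a connected simplicial complex.

\begin{lem}
\label{lem:circulant}
There exist an odd prime $m$ and a translation-invariant complex $X'$ with vertex set $\Z/m\Z$, such that $X'$ is not a simplex and $X$ is a retract of $X'$.
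\end{lem}

\begin{proof}
Label the vertices of $X$ by $2,4,\ldots,2^t$, choose a prime $m > 2^{t+1}$, and let $X'$ be the union of the $m$ translates of $X$ modulo $m$. Each face of $X'$ has at most $t < m$ vertices. The differences $2^i-2^j$ with $i \ne j$ are distinct modulo $m$, and so two distinct translates share at most one vertex. Hence $X$ meets the union $Y$ of the other translates in a set of vertices. As $X$ is connected, the inclusion $X \cap Y \to X$ is null-homotopic, and so it extends continuously over $Y$. This yields a retraction $X' \to X$.
\end{proof}

For the rest of the paper, we apply the construction of \S\ref{subsec:construction} to $X'$, with $P$ of order $m$. Write $K = K_1 \times K_2$, where $K_1$ consists of the constant tuples, and $K_2$ of the tuples with product $1$. Both are irreducible $\F_rP$-modules, since $r$ is a primitive root modulo $m$. Note also that $V$ is an irreducible $KP$-module.

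Let $T := A_5$, so that $\Aut(T) = S_5$. Each $\F_2$-linear map $\lambda \colon M \to \F_2$ defines an element $\omega \mapsto (1,2)^{\lambda(\omega)}$ of $S_5^\Omega$. These elements form a $C$-invariant subgroup $W$. By Lemma~\ref{lem:module}, $\Omega$ spans $M$ over $\F_2$, and $W$ is an irreducible $\F_2C$-module, isomorphic to the dual of $M$. Define
\[H := T^\Omega \rtimes (W \rtimes C) \le S_5 \wr_\Omega C,\]
and let $G = N \rtimes H$ be as in \S\ref{sec:intrans}. By Lemma~\ref{lem:circulant} and Proposition~\ref{prop:perm}\ref{perm2}, $X$ is a retract of $\cI$. Thus Proposition~\ref{prop:perm}\ref{perm3} and Theorem~\ref{thm:intrans}\ref{intrans1} show that
\begin{equation}
\label{eq:summand}
\Sigma X \text{ is a wedge summand of } \Delta(H,G).
\end{equation}

\begin{lem}
\label{lem:chain}
Let $Z_1,\ldots,Z_8$ be the subgroups
\[P,\quad K_1,\quad K_2,\quad V,\quad W,\quad \langle(1,2,3)\rangle^\Omega,\quad \langle(1,2,4)\rangle^\Omega,\quad \langle(1,2,5)\rangle^\Omega\]
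of $H$. Then the hypotheses of Lemma~\ref{lem:sphere} hold for $Y = 1$ with $Z_1,\ldots,Z_8$, and for $Y = WC$ with $Z_6,Z_7,Z_8$.
\end{lem}

\begin{proof}
The second statement follows from the first. The initial segments of our sequence generate the chain
\[1 < P < K_1P < KP < C < WC < A_3^\Omega WC < A_4^\Omega WC < H.\]
In each of the first seven steps, the smaller group complements an abelian normal subgroup of the larger. It is therefore maximal, provided that this normal subgroup is an irreducible module. We have already noted this for the first five steps.

For the sixth step, $W$ acts on the factor of $A_3^\Omega$ indexed by $\omega$ via the character $\lambda \mapsto (-1)^{\lambda(\omega)}$. These characters are distinct, as the elements of $\Omega$ are distinct vectors of $M$. Since $C$ permutes the factors transitively, $A_3^\Omega$ is an irreducible $WC$-module. Similarly, the factors of $O_2(A_4)^\Omega$ are irreducible $A_3^\Omega$-modules with distinct kernels, which deals with the seventh step.

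For the final step, let $A_4^\Omega WC < B \le H$. Then $B \cap T^\Omega$ projects onto some factor of $T^\Omega$. Its intersection with this factor is then normal in the factor and contains $A_4$, so $B$ contains the factor. Hence $B = H$, by the transitivity of $C$.

It remains to show that no $Z_j$ can be omitted. If $j \le 5$, then the other seven subgroups generate, modulo $T^\Omega$, one of the proper subgroups $WVK$, $WVK_2P$, $WVK_1P$, $WKP$ and $C$ of $WC$. If $j \ge 6$, then they lie in $(S_5)_{j-3} \wr_\Omega C$, where $(S_5)_{j-3}$ is the stabiliser of the point $j-3$. This group does not contain $T^\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main1} and \ref{main3}]
By Lemmas~\ref{lem:sphere} and~\ref{lem:chain}, $S^6$ is a wedge summand of $\Delta(1,H)$. Hence \eqref{eq:summand} and Lemma~\ref{lem:summand}\ref{summand2} show that $\Sigma(S^6 * \Sigma X) \simeq \Sigma^9X$ is a wedge summand of $\Sigma(\Delta(1,H) * \Delta(H,G))$. The latter is a wedge summand of $\Delta(1,G)$ by Theorem~\ref{thm:complement}, and so \ref{main1} follows from Lemma~\ref{lem:complexes}.

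The factors of a chief series of $G$ are $N$, $T^\Omega$, $W$, $V$, $K_2$, $K_1$ and $P$, and so it remains to show that $G$ is $2$-generated. The group $KP \cong C_r \wr C_m$ is $2$-generated and acts faithfully on $V$, and so $V$ is the unique minimal normal subgroup of $C$. As $V$ acts nontrivially on $W$ and on $\Omega$, the group $C$ acts faithfully on both. Thus $W$ and $T^\Omega$ are the unique minimal normal subgroups of $WC$ and $H$, respectively. Since $T^\Omega \not\le A$, the subgroup $A$ is core-free in $H$. Hence $H$ permutes the simple factors of $N$ faithfully, and $N$ is the unique minimal normal subgroup of $G$. By \cite{lm}, a group with a unique minimal normal subgroup is $2$-generated whenever its quotient by this subgroup is $2$-generated. Four applications of this result yield \ref{main3}.
\end{proof}

\subsection{The coset poset}

For a normal subgroup $U$ of a group $\Gamma$, let $\cC(\Gamma,U)$ be the subposet of $\cC(\Gamma)$ consisting of the cosets $gB$ with $BU = \Gamma$. We require two results of Brown.

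\begin{thm}[{\cite[Propositions 10 \& 11]{brown}}]
\label{thm:brown}
Let $U$ be a normal subgroup of a group $\Gamma$.
\begin{enumerate}
\item \label{brown1} $\cC(\Gamma) \simeq \cC(\Gamma/U) * \cC(\Gamma,U)$.
\item \label{brown2} If $\Gamma$ is soluble, and a chief series of $\Gamma$ has exactly $d$ complemented factors, then $\cC(\Gamma)$ is homotopy equivalent to a wedge of a positive number of spheres of dimension $d-1$.
\end{enumerate}
\end{thm}

The next lemma transfers homology from an interval to a coset poset.

\begin{lem}
\label{lem:coset}
Let $U$ be a normal subgroup of $\Gamma$ with a complement $Y$, and let $\cP$ be a non-empty subposet of $\Delta(Y,\Gamma)$. Suppose that $\sum_B |B:Y|^{-1} < 1$, where $B$ runs over the minimal elements of $\cP$. Then the map $\rH_j(\cP) \to \rH_j(\Delta(Y,\Gamma))$ induced by inclusion factors through $\rH_{j+1}(\cC(\Gamma,U))$, for each $j$.
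\end{lem}

\begin{proof}
Consider the functions $z \colon \Gamma/Y \to \Z$ that sum to zero over each coset $gB$, for each minimal element $B$ of $\cP$. By hypothesis, this homogeneous system has fewer equations than unknowns, and so it has a solution whose values have greatest common divisor $1$. The set of solutions is invariant under left translation. Hence an integer combination of translates gives a solution $z$ with $z(Y) = 1$. Note that $z$ also sums to zero over each coset of each element of $\cP$, and over $\Gamma$.

Define a map $\theta$ from the augmented chain complex of $\cP$ to that of $\cC(\Gamma,U)$, raising degrees by one, by
\[\theta(B_0 < \cdots < B_j) := \sum_{gY \in \Gamma/Y} z(gY)\,(gY \subset gB_0 \subset \cdots \subset gB_j) \qquad (j \ge -1).\]
In the boundary of the right hand side, the terms that omit $gY$ cancel, by our choice of $z$. Thus $\partial\theta = -\theta\partial$.

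Next, define a map $\eta$ from the augmented chain complex of $\cC(\Gamma,U)$ to that of $\Delta(Y,\Gamma)$ as follows. If a chain begins with $Y$, then $\eta$ deletes this term, and $\eta$ sends all other chains to zero. Since $Y$ is a minimal element of $\cC(\Gamma,U)$, we have $\partial\eta = -\eta\partial$. Finally, $\eta\theta$ is the inclusion, as $z(Y) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main2}]
By Theorem~\ref{thm:brown}\ref{brown1},
\begin{equation}
\label{eq:join}
\cC(G) \simeq \cC(WC) * \cC(H,T^\Omega) * \cC(G,N).
\end{equation}
We consider the three factors in turn. The soluble group $WC$ has five chief factors, all complemented. Hence $\Z$ is a direct summand of $\rH_4(\cC(WC))$, by Theorem~\ref{thm:brown}\ref{brown2}.

Next, Lemmas~\ref{lem:sphere} and~\ref{lem:chain} provide a circle $\cP \subseteq \Delta(WC,H)$ whose inclusion is split injective on homology. It has three minimal elements, each containing $WC$ with index $3^{|\Omega|} > 3$. Lemma~\ref{lem:coset} therefore shows that $\Z$ is a direct summand of $\rH_2(\cC(H,T^\Omega))$.

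Finally, by Lemmas~\ref{lem:twisted} and~\ref{lem:standard}, each minimal element of $\Delta(H,G)$ corresponds to an extension $(H(\beta,C_\beta),\psi_\beta)$, and so there are fewer than $2^{|\Omega|}$ of them. As $C$ is transitive on $\Omega$,
\[|H:H(\beta,C_\beta)| \ge 60^{|\beta|-1}|C:C_\beta| \ge |\beta|\,|C:C_\beta| \ge |\Omega|.\]
Thus each of these minimal elements contains $H$ with index at least $60^{|\Omega|}$, and Lemma~\ref{lem:coset} applies with $\cP = \Delta(H,G)$. Together with \eqref{eq:summand}, it shows that $\rH_j(X) \cong \rH_{j+1}(\Sigma X)$ is a direct summand of $\rH_{j+2}(\cC(G,N))$.

By the K\"unneth formula, $\rH_a(Y) \otimes \rH_b(Z)$ is a direct summand of $\rH_{a+b+1}(Y * Z)$ for all complexes $Y$ and $Z$. Applying this twice to \eqref{eq:join}, we conclude that $\rH_j(X)$ is a direct summand of the homology of $\cC(G)$ in degree $4+2+(j+2)+2 = j+10$.
\end{proof}

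\end{document}
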